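# Tukey depth does not determine smooth compactly supported distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $d\ge2$ we construct distinct $C^\infty$ compactly supported probability densities with the same halfspace depth at every point. Such densities are dense in $L^1$, and their depth does not even determine their mean. In the other direction, a regular light-tailed distribution is determined by its depth as soon as its outer depth contours are smooth. This covers all smooth positive densities on smooth, positively curved convex bodies, with no symmetry assumption. Finally, a distribution with polynomial tails can be determined only if it is halfspace symmetric.

## 1. Introduction

Throughout, $d\ge2$ and halfspaces are closed. The halfspace (Tukey) depth of a finite measure $\mu$ on $\mathbb R^d$ is
$$D_\mu(x)=\inf\{\mu(H): H\text{ a halfspace},\ x\in H\}.$$
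A probability measure is *determined* if no other Borel probability measure has the same depth function.

González-Sanz and Konen [GK] recently proved that *spatial* depth characterizes every probability measure. For Tukey's depth, the corresponding question has been called "perhaps the most fundamental problem in the theory of data depth" [N1]. The best previous results are the following.

* **Uniqueness** holds for finitely supported and discrete measures [SR, K1, CN]. It also holds when *all* depth contours are smooth (Kong and Zuo [KZ]); see [NSW] for the related condition that all Dupin floating bodies exist. Broader statements for continuous distributions were put forward in [K2, HR], but the recent accounts [LN, GD] do not list them as established.
* **Non-uniqueness** was discovered by Nagy [N1]; see also [N2, LN]. These examples are special symmetric laws with infinite first moment.

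It was thus possible that non-uniqueness is only a heavy-tail pathology. Describing the determined distributions is posed as an open problem in [N1, LN]. Our main theorem shows that even smoothness and compact support together do not give uniqueness.

**Theorem A.** *Let $f_*$ be a probability density on $\mathbb R^d$ and let $\varepsilon>0$. There are a probability density $f\in C_c^\infty$ with $\|f-f_*\|_1<\varepsilon$, and a function $\rho\in C_c^\infty$ with $\int\rho=1$, with the following property. For every $k$ and all sufficiently small real coefficients $\varepsilon_\beta$, the function*
$$f+\sum_{1\le|\beta|\le k}\varepsilon_\beta\,\partial^\beta\rho$$
*is a probability density with the same halfspace depth as $f$ at every point of $\mathbb R^d$.*

The derivatives of $\rho$ are linearly independent, so a single depth function is shared by an infinite-dimensional family. First derivatives change the mean. High derivatives preserve any prescribed number of moments.

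The second theorem shows that, for regular distributions, only the outer contours matter in the Kong–Zuo condition. Write $F_P(u,s)=P\{x:u\cdot x\ge s\}$ for unit vectors $u$, and $\mathcal D_\alpha=\{D_P\ge\alpha\}$.

**Theorem B.** *Let $P$ have a density and finite moments of all orders. Suppose that $F_P$ is $C^3$, with $\partial_sF_P<0$, on $\{0<F_P<1\}$. Suppose also that, for all sufficiently small $\alpha>0$, each boundary point of $\mathcal D_\alpha$ has a unique supporting hyperplane. Then $P$ is determined.*

*In particular, $P$ is determined if it is carried by a convex body with $C^\infty$ boundary of positive Gauss curvature, and its density on that body is positive and $C^\infty$ up to the boundary.*

So the determined densities and the undetermined densities are both dense in $L^1$.

**Theorem C.** *Let $P$ have a density $f\ge c(1+|x|)^{-N}$ for some $c,N>0$. If $P$ is determined, then $P(H)=\sup_HD_P$ for every halfspace $H$ with $P(H)\le\frac12$. In particular $\max D_P=\frac12$, that is, $P$ is halfspace symmetric.*

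These theorems do not classify all determined measures. For example, we do not treat uniform distributions on polytopes.

**Idea of the proof of Theorem A.** A halfspace has *slack* if it is not minimizing at any of its points. We need a perturbation that changes only the masses of halfspaces with slack. We take for $\rho$ an averaged Wigner function of a tuple of random Jacobi operators. Its one-dimensional marginals are averaged spectral measures, so they vanish exactly in spectral gaps (§4). We then build a smooth measure for which the hyperplanes in the spectrum have slack, while the minimizing hyperplanes pass through the gaps (§§3, 5).

Wigner functions of operator tuples, with their support and marginal properties, come from the Weyl calculus [A, SW]. Our smoothness estimate borrows the resolvent method of Anderson localization.

## 2. Slack, and the proof of Theorem C

Define the slack of a halfspace by
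$$S_\mu(H)=\mu(H)-\sup_{x\in H}D_\mu(x)\ \ge0 .$$

**Lemma 1.**

(a) *If $H\subset H_+\cup H_-$, then $S_\mu(H)\ge\mu(H)-\max\mu(H_\pm)$.*

(b) *We have $|S_\mu-S_{\mu'}|\le2\|\mu-\mu'\|_{TV}$. If $\mu$ has a density, then $S_\mu$ is continuous in $H$, and $S_\mu(H)>0$ whenever $\mu(H)>\frac12\mu(\mathbb R^d)$.*

(c) *If $\mu+\nu\ge0$ and $|\nu(H)|\le S_\mu(H)$ for all $H$, then $D_{\mu+\nu}=D_\mu$.*

*Proof.* Part (a) and the first claim of (b) follow from the definitions. If $\mu$ has a density, then $\mu(H)$ is continuous in $H$. Also $D_\mu$ is continuous, vanishes at infinity, and is at most $\frac12\mu(\mathbb R^d)$. This gives the rest of (b).

For (c), if $x\in H$ then
$$D_\mu(x)\le(\mu+\nu)(H)\le2\mu(H)-D_\mu(x).$$
Take the infimum over $H\ni x$. ∎

*Proof of Theorem C.* Suppose that $P(H)\le\frac12$ and $S_P(H)>0$. After a small shift, $P(H)<\frac12$, so the opposite halfspace also has positive slack. Hence there are an open set $U$ of unit vectors with $U\cap(-U)=\emptyset$, an open interval $I$, and $\gamma>0$ such that both halfspaces bounded by $\{u\cdot x=s\}$ have slack at least $\gamma$ for $(u,s)\in U\times I$.

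Take a nonzero real $a\in C_c^\infty(U)$. Let $k$ be the $M$-th derivative of a nonzero real function in $C_c^\infty(I)$, where $M>N+d+1$. Define a nonzero real function $\psi$ by
$$\hat\psi(ru)=a(u)\hat k(r)+a(-u)\hat k(-r),\qquad r\in\mathbb R,\ |u|=1 .$$
Since $\hat k$ vanishes to order $M$ at $0$, the function $\hat\psi$ is $C^{M-1}$ with rapidly decreasing derivatives. Thus $|\psi|\le C(1+|x|)^{1-M}$ and $\int\psi=0$.

The marginal of $\psi$ in direction $u$ is $a(u)k(s)+a(-u)k(-s)$. So the integral of $\psi$ over a halfspace vanishes unless that halfspace is one of those above. By Lemma 1(c), $f+\varepsilon\psi$ is a density with the same depth for small $\varepsilon$. ∎

## 3. A background measure

Write $x=(y,h)\in\mathbb R^{d-1}\times\mathbb R$. For an affine function $\ell(y)=\tau+\kappa\cdot y$, put
$$t=|\kappa|_\infty,\qquad H_\ell=\{h\le\ell(y)\},\qquad \mu(\ell)=\mu(H_\ell),\qquad \ell[x]=\ell(y)-h .$$
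If $\lambda$ is affine and $\eta_-\le0\le\eta_+$, then $H_\ell\subset H_{\ell+\eta_+\lambda}\cup H_{\ell+\eta_-\lambda}$. We always apply Lemma 1(a) in this form.

A *smooth measure* is one with a $C_c^\infty$ density. Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Let $\theta_r$ be a standard mollifier on $\mathbb R^{d-1}$ supported in $\{|y|\le r\}$.

Let $\phi(s)=\exp(-\log^2s)$ for $s>0$, and $\phi(s)=0$ for $s\le0$. This function is smooth and flat at $0$, and $\phi(s^a)=\phi(s)^{a^2}$. For small $s$, multiplying $s$ by a fixed constant changes $\phi(s)$ by a factor of at most $s^{-C}$.

Let $\mu_0$ be the smooth measure with density
$$w_0(y,h)=\phi(h-|y|^2/2)\,\chi(2h).$$
It is carried by $\Omega=\{h\ge|y|^2/2\}$. Fix $s_0\in(0,1)$ such that $\mu_0\{h\le s\}\le\phi(s)/2$ for $s\le s_0$. Since $\kappa\cdot y\le|\kappa|^2+|y|^2/4$,
$$H_\ell\cap\Omega\subset\{h\le2\tau+2|\kappa|^2\}.\tag{1}$$

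The next two lemmas give slack to every halfspace with $0$ on its boundary, except $\{h\le0\}$.

**Lemma 2.** *There are $\epsilon_0\in(0,1)$ and a smooth measure $\mu_1\ge0$, depending only on $d$, with the following properties.*

(a) *Its density $w_1$ is supported in $\{|y|\le3,\ h\ge0\}$, and $w_1+|\nabla w_1|\le h^{-C}\phi(h^2)$ for small $h>0$.*

(b) *For each compact $E\subset\{h\ge1\}$ there is $t_E>0$ such that the following holds. If $\sigma\ge0$ is a finite measure on $\Omega\cup E$ with $\sigma\{h\le s\}\le\phi(s)$ for $s\le s_0$, then*
$$S_{\mu_1+\sigma}(H_\ell)\ge\phi(t^2)\qquad\text{whenever }0<t\le t_E,\ |\tau|\le\epsilon_0t^2 .$$

*Proof.* Let $\Pi$ be smooth and 1-periodic, with $0\le\Pi\le1$, $\Pi(0)=1$, and $\Pi=0$ at distance at least $1/(8d)$ from $\mathbb Z$. For $s>0$ put
$$\Theta(s)=s^{-2}\phi(20ds^2),\qquad g(s)=s\,\Theta(s)\,\Pi(1/s),\qquad f_1=2d\,\Theta+g,\qquad f_2=\Theta-g,$$
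and extend these functions by zero. As $s\downarrow0$,
$$\Theta'\sim8s^{-1}\log(1/s)\,\Theta,\qquad \Theta''=O\big(s^{-2}\log^2(1/s)\,\Theta\big),\qquad g'=O(\Theta/s).$$
So $f_1$ and $f_2$ are increasing on some interval $(0,s_1)$, with $s_1<1$.

For $v\in\{\pm e_1,\dots,\pm e_{d-1}\}$ and $j\in\{1,2\}$, consider the thin vertical tube with density
$$\frac{d}{dh}\big[f_j(h/j)\big]\ \theta_{h^2}(y-jv)\ \chi(h/s_1),\qquad h>0.$$
Let $\mu_1$ be the sum of these tubes. It is smooth because $\Theta$ is flat at $0$, and (a) holds.

Now let $t\to0$, with $|\tau|\le\epsilon_0t^2$. Choose $v_i=\pm e_i$ so that $\kappa\cdot v_i=|\kappa_i|$, and put
$$\lambda(y)=-(4d+2)+(4d+1)\sum_{i<d}v_i\cdot y,\qquad \ell_\eta=\ell+\eta\lambda,\qquad|\eta|\le t^2 .$$
The halfspace $H_{\ell_\eta}$ meets the tubes only at heights $O(t)$, where their radius is $O(t^2)$. Hence the tube $(v,j)$ gives it mass
$$f_j\big(\ell_\eta(jv)/j+O(t^3)\big)=f_j\big(\ell_\eta(jv)/j\big)+o(t\Theta(t)).$$

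For $v=-v_i$ the argument is at most $O(t^2)$, so the mass is $o(t\Theta(t))$. For $v=v_i$ the two arguments are $|\kappa_i|+\tau-\eta$ and $|\kappa_i|+\tau/2+2d\eta$. The first-order changes of the $\Theta$-terms cancel, leaving $O(t^2\log^2(1/t)\Theta(t))$. The $g$-terms with $|\kappa_i|<0.9t$ are $o(t\Theta(t))$. Therefore
$$\mu_1(\ell_\eta)-\mu_1(\ell)=G(\eta)-G(0)+o(t\Theta(t)),$$
where
$$G(\eta)=\sum_{i:\,|\kappa_i|\ge0.9t}\big[g(|\kappa_i|+\tau-\eta)-g(|\kappa_i|+\tau/2+2d\eta)\big].$$
Using the bound on $g'$, fix $\epsilon_0$ so small that $|G(0)|\le t\Theta(t)/4$.

Consider the first $d$ positive values of $\eta$ for which $1/(t+\tau/2+2d\eta)$ is an integer. Their spacing is $(1+o(1))t^2/(2d)$. For each index $i$ in the sum, the values of $1/(|\kappa_i|+\tau-\eta)$ at two of these candidates differ by an amount in $[1/(3d),\,0.7]$. So $g(|\kappa_i|+\tau-\eta)$ is nonzero at no more than one candidate.

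There are at most $d-1$ indices. Hence all positive terms of $G$ vanish at some candidate $\eta_+$, and there $G(\eta_+)\le-(1-o(1))t\Theta(t)$. The same argument gives $\eta_-<0$. Thus
$$\mu_1(\ell_{\eta_\pm})\le\mu_1(\ell)-t\Theta(t)/2 .$$

For small $t$ the halfspaces $H_{\ell_{\eta_\pm}}$ miss $E$, and (1) gives $\sigma(\ell_{\eta_\pm})\le\phi(20dt^2)=t^2\Theta(t)$. Lemma 1(a) now proves (b). ∎

**Lemma 3.** *Let $\mu_*\ge0$ be a smooth measure supported in $\{h\ge1\}$. There is a smooth $\mu_2\ge0$, supported in $\{h\ge1\}$ and of mass at most $1$, such that every halfspace $H^u=\{u\cdot x\ge0\}$ with $|u|=1$, $u\ne-e_d$, has positive slack for*
$$\bar\mu=\mu_*+\mu_0+\mu_1+\mu_2 .$$

*Proof.* Let $\mu'=\mu_*+\mu_0+\mu_1$. By Lemma 2 near $-e_d$ and Lemma 1(b) near $e_d$, there is $c>0$ such that $S_{\mu'}(H^u)>0$ whenever $\max_{i<d}|u_i|\le c$ and $u\ne-e_d$.

This remains true after adding a sufficiently small mass on a fixed compact subset of $\{h\ge1\}$. Indeed, Lemma 2 still applies very near $-e_d$, and the other directions form a compact set.

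It remains to treat the compact sets $U_i=\{|u_i|\ge c\}$, $i<d$. On these sets $\mu'(H^u)\ge\alpha$ for some $\alpha>0$. Choose $\delta>0$ and $R\ge2$ with $\mu'\{h\le\delta\}\le\alpha/3$ and $\operatorname{supp}\mu'\subset\{h\le R/2\}$. We will add total mass less than $\alpha/3$. Points with height outside $[\delta,R/2]$ then have depth at most $2\alpha/3$ and can be ignored.

We treat $i=1,\dots,d-1$ in turn. For $j=1,2$, put the measure $\epsilon(1+(-1)^j\cos Ms)\,ds$ on the segment
$$s\mapsto jR\,(se_i,1),\qquad|s|\le2/c .$$
Let $u\in U_i$. A point of $H^u$ of height $a\in[\delta,R/2]$ lies in all the halfspaces
$$H(\eta)=\{x: u\cdot x+\eta(1-h/a)\ge0\}.$$
For small $\eta$, the boundary of $H(\eta)$ crosses segment $j$ transversally at
$$s=-u_d/u_i+\gamma_j\eta,\qquad \gamma_j=\big(1/a-1/(jR)\big)/u_i .$$
Note that $0<|\gamma_1|<|\gamma_2|$. The measure constructed before this step is smooth. So the total mass of $H(\eta)$ minus that of $H^u$ equals
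$$m\eta+O(\eta^2)+\epsilon M^{-1}T(M\eta),\qquad T(r)=\sin(\varphi+\gamma_1r)-\sin(\varphi+\gamma_2r),$$
for some real numbers $m,\varphi$. The $O$-term is uniform in $u,a,M$.

On each half-line, $T$ is bounded, has mean $0$ and has mean square $1$, so it takes negative values. By compactness in $(\varphi\bmod 2\pi,\gamma_1,\gamma_2)$, there are constants $L,\gamma>0$ such that $T\le-\gamma$ somewhere in $[0,L]$ and somewhere in $[-L,0]$. Choose the side on which $m\eta\le0$. The mass then drops by at least $\epsilon\gamma/M-O(M^{-2})$, which is positive for large $M$.

By transversality, this uniform drop survives a sufficiently fine mollification of the segments. So the slack is bounded below on $U_i$. At each step we take $\epsilon$ so small that the earlier lower bounds survive, using Lemma 1(b). ∎

## 4. The perturbation

We use two parameters. The first, $B\ge8d$, is fixed in §5 and depends only on $d$. The second, $n_0$, is chosen last and is as large as needed. All indices $m,n$ are at least $n_0$.

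Put
$$c_n=(-1)^nn^{-2},\qquad h_n=\sum_{j\ge n}c_j(c_j-c_{j+1})\sim\tfrac23n^{-3},\qquad z_n=(c_ne_1,h_n),$$
$$q_n=n^{-B},\qquad b_n=q_n^{30}.$$
The points $z_n$ zigzag towards the origin. Let $K$ be the closed convex hull of the balls with centre $z_n$ and radius $n^{-4}$. As $n_0\to\infty$, the set $K$ shrinks to $\{0\}$, and
$$K\subset\{h\ge n_0|y|^2/8\}.\tag{2}$$

Let $\omega_n/q_n^{50}$ be independent random vectors with a common smooth density supported in the unit ball of $\mathbb R^d$. For $\xi\in\mathbb R^d$ define an operator on square-summable sequences $(\psi_n)_{n\ge n_0}$ by
$$(A_\xi\psi)_n=\xi\cdot(z_n+\omega_n)\,\psi_n+\xi_d\,(b_{n-1}\psi_{n-1}+b_n\psi_{n+1}),\qquad\psi_{n_0-1}=0 .$$
It is compact, self-adjoint and linear in $\xi$, and $\|A_\xi\|\le|\xi|$.

Let $\Sigma$ be the set of $\ell=\tau+\kappa\cdot y$ such that $\tau$ is an eigenvalue of $A_{(-\kappa,1)}$ for some choice of vectors $|\omega_n|\le q_n^{50}$.

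**Proposition 4.** *There is a real $\rho\in C_c^\infty$, supported in $K$ and with $\int\rho=1$, such that:*

(a) *$|\partial^\beta\rho(y,h)|\le C_\beta\exp(-ch^{-1/6})$ for $h>0$ and all $\beta$;*

(b) *if $|\beta|\ge1$, $\tau\ne0$ and $\ell\notin\overline\Sigma$, then $\int_{H_\ell}\partial^\beta\rho=0$.*

*Proof.* Let $A^N_\xi$ be the truncation to indices at most $N$, and put
$$W_N(\xi)=\mathbb E\,(e^{iA^N_\xi})_{n_0n_0}.$$
Constants in this proof may depend on $B$ and $n_0$.

*Step 1: each truncation is smooth.* Translating all the $\omega_n$ by $v$ multiplies $e^{iA^N_\xi}$ by $e^{i\xi\cdot v}$. Integrating by parts $k$ times along this simultaneous translation gives
$$|W_N(\xi)|\le C_k(Nq_N^{-50})^k(1+|\xi|)^{-k}.\tag{3}$$
So $W_N(\xi)=\int e^{i\xi\cdot x}\rho_N(x)\,dx$ for a smooth real function $\rho_N$.

Let $K_N$ be the closed convex hull of the balls defining $K$ with $n\le N$. The function $W_N$ is entire. We have $\|e^{iA^N_\xi+A^N_\eta}\|\le e^{\lambda_{\max}(A^N_\eta)}$, and Gershgorin's theorem gives $\lambda_{\max}(A_\eta^N)\le\max_{x\in K_N}\eta\cdot x$. By the Paley–Wiener–Schwartz theorem,
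$$\operatorname{supp}\rho_N\subset K_N\subset\{h\ge h_N/2\}.$$
Also $\int\rho_N=W_N(0)=1$.

*Step 2: successive truncations are close.* We claim that for large $N$,
$$|W_{N+1}(\xi)-W_N(\xi)|\le C(1+|\xi|)^4\,2^{-\sqrt N/2}.\tag{4}$$
If $\xi_d=0$ the difference is zero, so assume $\xi_d\ne0$.

Write the exponentials as Cauchy integrals over the contour of points $\zeta$ at distance $1$ from $[-|\xi|,|\xi|]$. Let $G^{[i,j]}$ be the resolvent at $\zeta$ of the submatrix with indices in $[i,j]$. All these resolvents have norm at most $1$.

The resolvent identity at the bond $(N,N+1)$ gives
$$|G^{[n_0,N+1]}_{n_0n_0}-G^{[n_0,N]}_{n_0n_0}|\le|\xi|\,|G^{[n_0,N]}_{n_0N}|.$$
For $[i,j]\subset[n_0,N]$, the same identity at the bonds $(i-1,i)$ and $(j,j+1)$ gives
$$|G^{[n_0,N]}_{n_0N}|\le(1+|\xi|)\,|G^{[i,N]}_{iN}|\le(1+|\xi|)^2\,|G^{[i,j]}_{ij}| .$$

Fix $\zeta$ and put $b_*=|\xi_d|\,b_{\lceil N/2\rceil}$. Call $n\in[N/2,N]$ *bad* if $|\xi\cdot(z_n+\omega_n)-\zeta|\le4b_*$. If $[i,j]\subset[N/2,N]$ has no bad index, the Neumann series about the diagonal has ratio at most $\frac12$. Its terms of order less than $j-i$ do not contribute to the corner entry. So $|G_{ij}^{[i,j]}|\le2\cdot2^{-(j-i)}$.

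Take $\Lambda=\lfloor\sqrt N/2\rfloor$ disjoint blocks of length $\Lambda$ in $[N/2,N]$. To prove (4), it suffices to show that, with probability at least $1-2^{-\Lambda}$, some block has no bad index.

Suppose first that $|\xi|q_N^{50}\ge Nb_*$. Then the indices are bad independently, each with probability at most $C/N$. Each block contains a bad index with probability at most $\frac12$, as required.

Otherwise $|\xi\cdot\omega_n|\le CNb_*$ for $n\ge N/2$. The numbers $\xi\cdot z_n$ with $n$ bad then lie in one interval of length $CNb_*\le|\xi_d|N^{-6}$. Now
$$\xi\cdot(z_n-z_{n+2})=|c_n-c_{n+2}|\,\big((-1)^n\xi_1+\xi_dr_n\big),\qquad r_n=\frac{h_n-h_{n+2}}{|c_n-c_{n+2}|}.$$
Here $|c_n-c_{n+2}|\sim4n^{-3}$. The number $r_n$ is a rational function of $n$ asymptotic to $1/n$, so $r_n-r_{n+2}\sim2n^{-2}$.

Thus, within each parity class, these increments change sign at most once, and all but at most one exceed $|\xi_d|N^{-6}$ in modulus. So the number of bad indices is bounded, and some block has none. This proves (4).

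*Step 3: the limit.* Taking the geometric mean of (3) and (4) gives
$$\|\rho_{N+1}-\rho_N\|_{C^k}\le C_ke^{-c\sqrt N}\qquad\text{for every }k.$$
Hence $\rho_N\to\rho$ in $C^\infty$. Since $\rho_N$ vanishes below height $h_N/2\sim N^{-3}/3$, part (a) follows.

The truncations converge in norm, so $\int e^{i\xi\cdot x}\rho\,dx=\mathbb E(e^{iA_\xi})_{n_0n_0}$. Take $\xi=(-\kappa,1)$. The image of $\rho\,dx$ under $x\mapsto\xi\cdot x$ is then an averaged spectral measure of $A_\xi$. Under the hypotheses of (b), its smooth density $R$ vanishes near $\tau$. Finally,
$$\int_{H_\ell}\partial^\beta\rho=\xi^\beta R^{(|\beta|-1)}(\tau)=0 .\qquad∎$$

## 5. Giving slack to the spectrum

### 5.1 Geometry

Let $\ell_n(y)=h_n+c_n(y_1-c_n)$. By the definition of $h_n$, its graph contains $z_n$ and $z_{n+1}$. It also contains
$$p_n=(0,\,h_n-c_n^2),$$
which is a convex combination of $z_n$ and $z_{n+1}$ with weights tending to $\frac12$. There is an absolute constant $c>0$ such that
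$$|\ell_n[z_m]|\ge cn^{-4}\quad(m\ne n,n+1),\qquad|\ell_n[p_m]|\ge cn^{-4}\quad(m\ne n).\tag{5}$$

Indeed, for $m\in[n/2,2n]$,
$$\ell_n[z_{m+2}]-\ell_n[z_m]\sim4m^{-4},\qquad \ell_n[p_{m+1}]-\ell_n[p_m]\sim2m^{-4}.$$
For other $m$, the height difference $|h_m-h_n|$ dominates.

Say that $\ell$ is *at level $n$* if $\tau>\epsilon_0t^2$ and $|\ell[z_n]|\le n^{-4}$. Then $|\tau-h_n|\le n^{-4}+n^{-2}\sqrt{\tau/\epsilon_0}$, so
$$\tau\sim h_n,\qquad|\kappa|=O(n^{-3/2}).$$
Say that $\ell'$ is *near* $\ell$ if their coefficients differ by at most $n^{-4}$. Put
$$\Phi_n=\phi(n^{-3}),\qquad J=\{m\ge n_0:\ n/2\le m\le2n\}.$$

We write $X\lesssim Y$, or $X=O^*(Y)$, if $|X|\le n^CY$ with $C$ depending only on $d$. Constants depending on $B$ are absorbed by taking $n_0$ large. In particular, $\Phi_m/\Phi_n$, $q_m/q_n$ and their inverses are $\lesssim1$ for $m\in J$.

Only finitely many exponents $C$ occur below. We fix $B$ much larger than all of them, so that every quantity $O^*(q_n)$ is $o(1)$. Note that $\Phi_n$ is smaller than every power of $q_n$.

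### 5.2 Crests and notches

We now add a narrow crest along the hyperplanes through each $z_m$, and a notch along those through each $p_m$. Define
$$\mathrm{Cr}(\ell)=\sum_{m\in J}\Phi_mq_m^{42}\,\chi\big(\ell[z_m]/q_m^{41}\big),\qquad \mathrm{No}(\ell)=\sum_{m\in J}\Phi_mq_m^{35}\,\chi\big(\ell[p_m]/q_m^{31}\big).$$

**Lemma 5.** *There is a smooth signed measure $\mu_3$ on $\Omega$ such that $\mu_3\ge-\mu_0/2$, $|\mu_3|\{h\le s\}\le\phi(s)/2$ for $s\le s_0$, and $\|\mu_3\|_{TV}\to0$ as $n_0\to\infty$.*

*Moreover, put $\mu=\bar\mu+\mu_3$ and $F(\ell)=(\mu_0+\mu_1)(\ell)$. If $\ell$ is at level $n$ and $\ell'$ is near $\ell$, then*
$$\mu(\ell')=F(\ell')+\mathrm{Cr}(\ell')-\mathrm{No}(\ell')+O^*(\Phi_nq_n^{50}).\tag{6}$$

*Proof.* For each $m\ge n_0$, the crest and the negative of the notch both have the form $k(\ell[x_0])$, with $x_0=(y_0,h_0)\in\{z_m,p_m\}$. Let $L$ be the function vanishing near $-\infty$ with
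$$L'(s)=\|\chi'\|_\infty\,\Phi_mq_m\,\chi(m^4s).$$
Then $L'\ge|k'|$.

Fix a smooth signed function $\vartheta$ supported in the unit ball of $\mathbb R^{d-1}$, with integral $1$ and vanishing moments of orders $1,\dots,100d$. Let $\vartheta_r(y)=r^{1-d}\vartheta(y/r)$. Consider the density
$$(k'+L')(h-h_0)\,\theta_{q_m^{50}}(y-y_0)\;-\;L'(h-h_0)\,\vartheta_{q_m^{1/d}}(y-y_0).$$
It has total mass zero and is supported within $2m^{-4}$ of $x_0$.

If $\ell'$ has slope at most $1$, the integral of this density over $H_{\ell'}$ is
$$k(\ell'[x_0])+O(\Phi_mq_m^{50}).$$
To see this, integrate in $h$. Then use the Lipschitz bound on $k+L$ in the first term. In the second term use Taylor's formula for $L$, together with $m^4q_m^{1/d}\le q_m^{1/(2d)}$.

The negative part of the density is at most $C\Phi_mq_m^{1/d}$. On its support, $h\ge m^{-3}/2$ and $w_0\ge\phi(m^{-3}/2)\ge m^{-C}\Phi_m$. So for large $B$ the negative part is at most $m^{-2}w_0$, and the total variation is at most $m^{-2}\phi(m^{-3}/2)$. The $C^j$ norm is at most $m^{C_j}\Phi_m$, which is summable for every $j$.

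Let $\mu_3$ be the sum of all these densities. The first assertions follow.

For $m\notin J$ and $x$ within $2m^{-4}$ of $z_m$ or $p_m$, we have
$$\ell'[x]=(1+o(1))h_n-(1+o(1))h_m+O(n^{-3/2}m^{-2})\ne0.$$
The pieces with $m\notin J$ therefore lie on one side of the hyperplane and contribute nothing. Finally, $H_{\ell'}$ misses the support of $\mu_*+\mu_2$. This proves (6). ∎

### 5.3 The smooth part

Let $\ell$ be at level $n$, and write $q=q_n$ and $w=w_0+w_1$. Put
$$V=\partial_\tau F(\ell)=\int w(y,\ell(y))\,dy,\qquad\bar y=V^{-1}\int y\,w(y,\ell(y))\,dy .$$
Then $|\bar y|\le3$. The derivative of $F$ at $\ell$ vanishes in every direction of the form $\lambda(y)=e\cdot(y-\bar y)$.

The section of $w_0$ is
$$w_0(y,\ell(y))=\phi\big(\tau+|\kappa|^2/2-|y-\kappa|^2/2\big).$$
It is symmetric about $y=\kappa$, and its integral $V_0$ satisfies $\Phi_n\lesssim V_0$. Hyperplanes near $\ell$ meet $\mu_0$ at heights $O(n^{-3})$ and $\mu_1$ at heights $O(n^{-3/2})$. By Lemma 2(a),
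$$\Phi_n\lesssim V_0\le V\lesssim\Phi_n,\qquad|\nabla^2F|\lesssim\Phi_n\ \text{ near }\ell.\tag{7}$$

We also need the estimate
$$|\kappa-y_0|\lesssim|\bar y-y_0|+q^{50}\qquad\text{for }|y_0|\le4n^{-2}.\tag{8}$$
To prove it, let $e$ be the unit vector in the direction of $\kappa-y_0$. Then
$$V\,e\cdot(\bar y-y_0)=V_0|\kappa-y_0|+\int e\cdot(y-y_0)\,w_1(y,\ell(y))\,dy .$$
Where the last integrand is negative, $\ell(y)<\ell(y_0)+y_0\cdot(y-y_0)=O(n^{-2})$. There $w_1\lesssim\phi(n^{-4})=\Phi_n^{16/9}\le\Phi_nq^{50}$. Together with (7), this gives (8).

### 5.4 The main estimate

**Proposition 6.** *If $\ell\in\Sigma$, $|\kappa|<1$ and $\tau>\epsilon_0t^2$, then $S_\mu(H_\ell)\ge\phi(\tau)^2$.*

*Proof.* Put $a_m=\ell[z_m]$. There is a nonzero square-summable sequence $\psi$ with
$$\big(a_m+O(q_m^{50})\big)\psi_m=b_{m-1}\psi_{m-1}+b_m\psi_{m+1}\qquad\text{for all }m.\tag{9}$$
Normalize it so that $\max_m|\psi_m|=|\psi_n|=1$, and write $q=q_n$. Then $a_n=O(q^{30})$, so $\ell$ is at level $n$. It suffices to show that $S_\mu(H_\ell)\ge\frac12\Phi_nq^{42}$.

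We use the identity
$$a_{m+1}-a_m=(\kappa_1-c_m)(c_{m+1}-c_m)\tag{10}$$
and the following observation.

$(*)$ *If $m\in J$, $|a_m|\le q^{18}$ and $|\kappa_1-c_m|\le q$, then $|a_j|\ge c'n^{-4}$ for $j\ne m,m+1$, and every notch other than the $m$-th vanishes at $\ell$.*

Indeed, $|\ell-\ell_m|\le3q$ on $\{se_1:|s|\le1\}$, so (5) applies.

**Case 1: $|a_m|,|a_{m+1}|\le q^{18}$ for some $m\in J$.** Here the spectral gap keeps $\ell$ out of the notch, and we gain by moving into it.

By (10) and $(*)$, we have $n\in\{m,m+1\}$. Equation (9) then gives $\psi_{m-1},\psi_{m+2}=o(1)$. So the symmetric matrix
$$\begin{pmatrix}a_m&-b_m\\-b_m&a_{m+1}\end{pmatrix}$$
maps $(\psi_m,\psi_{m+1})$, a vector of norm at least $1$, to a vector of norm $o(b_m)$. Hence it has an eigenvalue that is $o(b_m)$. Its eigenvalues are $\frac12(a_m+a_{m+1})\pm r$, where
$$r=\sqrt{\tfrac14(a_m-a_{m+1})^2+b_m^2}.$$
Thus $\frac12|a_m+a_{m+1}|=(1+o(1))r$. Since $\ell[p_m]=\frac12(a_m+a_{m+1})+o(|a_m-a_{m+1}|)$, we obtain
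$$|\ell[p_m]|\ge b_m/2>q_m^{31}.$$
Therefore $\mathrm{No}(\ell)=0$.

We have $|\kappa|\ge n^{-2}/2$, so (8) with $y_0=0$ gives $1\lesssim|\bar y|$. Put
$$\Delta=\Phi_mq_m^{35},\qquad\sigma=\frac{\Delta}{2V},\qquad\lambda(y)=\frac{\bar y}{|\bar y|}\cdot(y-\bar y),\qquad\eta=\frac{\ell[p_m]+\sigma}{|\bar y|},$$
and let $\ell_\pm=\ell\pm(\eta\lambda+\sigma)$. Then $\sigma\lesssim q^{35}$, $\eta\lesssim q^{18}$, and $\ell_+[p_m]=0$. By (7),
$$F(\ell_\pm)=F(\ell)\pm\Delta/2+O^*(\Phi_nq^{36}).$$

The crests are $O^*(\Phi_nq^{42})$, while $\mathrm{No}(\ell_+)\ge\Delta$ and $\mathrm{No}(\ell_-)\ge0$. So (6) gives $\mu(\ell_\pm)\le\mu(\ell)-\Delta/3$. Lemma 1(a) completes this case.

**Case 2: there is no such $m$.** Here $\ell$ lies on top of a crest, and we gain by moving off it.

The neighbours of $n$ satisfy $|a_{n\pm1}|>q^{18}$, omitting $n-1$ if $n=n_0$. By (9), $\psi_{n\pm1}=O(q^{12})$, and then $a_n=O(q^{42})$. Hence
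$$\mathrm{Cr}(\ell)\ge\Phi_nq^{42}.$$

Let $J_0=\{m\in J:|a_m|\le q^{20}\}$. For $m\in J_0$ we have $|a_{m+1}|>q^{18}$, so $|\kappa_1-c_m|\ge q^{18}$ by (10). Put
$$\delta=\min\Big(q,\ \min_{m\in J_0}|\kappa_1-c_m|\Big)\in[q^{18},q].$$
By (8), $\delta\lesssim|\bar y-c_me_1|$ for all $m\in J_0$.

Choose a unit vector $e\in\mathbb R^{d-1}$ such that
$$|e\cdot(c_me_1-\bar y)|\ge n^{-2}|c_me_1-\bar y|\qquad\text{for all }m\in J_0.$$
A uniformly random $e$ has this property with positive probability, since $|J_0|\le2n$. Put
$$\lambda(y)=e\cdot(y-\bar y),\qquad\ell_\pm=\ell\pm\eta\lambda,\qquad0<\eta\le q^{40}/\delta\le q^{22}.$$

Crests with $m\notin J_0$ vanish at $\ell_\pm$ for all these $\eta$. The set of $\eta$ for which a crest with $m\in J_0$ is nonzero at $\ell_+$ or $\ell_-$ has measure $\lesssim q^{41}/\delta$. So we can choose $\eta$ with $\mathrm{Cr}(\ell_\pm)=0$. By (7), $F(\ell_\pm)-F(\ell)\lesssim\Phi_nq^{44}$.

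It remains to control the notches.

* If $\delta=q$, then $\eta\le q^{39}$. The Lipschitz constant of $\mathrm{No}$ is $\lesssim\Phi_nq^4$, so $\mathrm{No}(\ell_\pm)-\mathrm{No}(\ell)\lesssim\Phi_nq^{43}$.
* If $\delta<q$, then $(*)$ applies to some $m\in J_0$. Also $|\ell[p_m]|\ge q^{18}/3-q^{20}>q_m^{31}$. So $\mathrm{No}(\ell)=0\le\mathrm{No}(\ell_\pm)$.

In both situations, (6) gives $\mu(\ell_\pm)\le\mu(\ell)-\frac12\Phi_nq^{42}$. Lemma 1(a) completes the proof. ∎

## 6. Proof of Theorem A

After approximation and translation, we may assume that $f_*\in C_c^\infty$ is supported in $\{h\ge1\}$. Let $\mu_*=Mf_*\,dx$, and construct $\bar\mu$, $\mu$ and $\rho$ as above. The total variation of $\mu-\mu_*$ is bounded independently of $M$. So for large $M$, the normalized density $f$ of $\mu$ satisfies $\|f-f_*\|_1<\varepsilon$.

Let $\nu=\partial^\beta\rho\,dx$ with $|\beta|\ge1$. This measure has total mass zero. By Lemma 1(c), it suffices to show that
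$$|\nu|\le C_\beta\,\mu\qquad\text{and}\qquad|\nu(H)|\le C_\beta\,S_\mu(H)\quad\text{for all }H.\tag{11}$$

On $K$, the density of $\mu$ is at least $w_0/2\ge\phi(h/2)/2$, by Lemma 5 and (2). Proposition 4(a) gives the first inequality.

For the second, we may assume that $\partial H$ meets $K$, since otherwise $\nu(H)=0$. Let $E=\operatorname{supp}(\mu_*+\mu_2)$ and $t_1=\min(t_E,1/d)$. These do not depend on $n_0$.

Suppose first that $H$ is not of the form $H_\ell$ with $t<t_1$. Then its inner normal lies in a fixed compact set that does not contain $-e_d$. By Lemmas 3 and 1(b), $S_\mu(H)$ is bounded below once $n_0$ is large, because $K$ shrinks to $\{0\}$ and $\|\mu_3\|_{TV}\to0$. So (11) holds for these $H$.

Now let $H=H_\ell$ with $t<t_1$. Then $\tau$ is bounded. If $\ell=0$, then $\nu(H)=0$. Otherwise (1) and Proposition 4(a) give
$$|\nu(H_\ell)|\le C_\beta\exp\big(-c(|\tau|+t^2)^{-1/6}\big).\tag{12}$$
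There are three cases.

* **$\tau<-\epsilon_0t^2$.** By (2), on $K$ we have $\kappa\cdot y\le2|\kappa|^2/n_0+h\le\epsilon_0t^2+h$. So $H_\ell$ misses $K$.
* **$|\tau|\le\epsilon_0t^2$.** Lemma 2, applied with $\sigma=\mu-\mu_1$, gives $S_\mu(H_\ell)\ge\phi(t^2)$.
* **$\tau>\epsilon_0t^2$.** If $\ell\notin\overline\Sigma$, then $\nu(H_\ell)=0$ by Proposition 4(b). If $\ell\in\overline\Sigma$, then $S_\mu(H_\ell)\ge\phi(\tau)^2$ by Proposition 6 and continuity.

Since $\exp(-cs^{-1/6})=o(\phi(s)^2)$ as $s\downarrow0$, the bound (12) gives (11) in every case. ∎

## 7. Proof of Theorem B

Let $Q$ be a Borel probability measure with $D_Q=D_P=D$, and put $\nu=Q-P$.

Define the quantile $T_\alpha(u)$ by $F_P(u,T_\alpha(u))=\alpha$, and extend it 1-homogeneously in $u$. It is $C^3$ in $(u,\alpha)$ for $u\ne0$ and $0<\alpha<1$. Moreover $\partial_\alpha T_\alpha<0$, and
$$\mathcal D_\alpha=\{x:\ u\cdot x\le T_\alpha(u)\text{ for all }u\}.$$
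Call $H$ *essential* if it is the unique $P$-minimizing halfspace at some point $x\in\partial H$ with $D(x)>0$.

**Step 1: the depth determines the masses of essential halfspaces.** Let $H$ be essential at $x$, with inner normal $u$. Clearly $Q(H)\ge D(x)=P(H)$.

The minimum in $D(x)=\min_vF_P(v,v\cdot x)$ is attained only at $u$. So $D$ is differentiable at $x$, and its gradient is a negative multiple of $u$.

Take halfspaces $H_j$ with $x\in\partial H_j$ and $Q(H_j)\to D(x)$. After passing to a subsequence, they converge to a halfspace $H'$. Then $D\le D(x)$ on the interior of $H'$, and the form of the gradient forces $H'=H$. Fatou's lemma gives $Q(\operatorname{int}H)\le P(H)$.

Consequently, if $H$ and all its small translates are essential, then $\nu(H)=0$.

**Step 2: $\nu$ is supported in a depth region.** Choose $\alpha_1>0$ such that, for $\alpha\le\alpha_1$, the compact convex set $\mathcal D_\alpha$ has nonempty interior and unique supporting hyperplanes.

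Given $u$, let $x$ maximize $u\cdot x$ on $\mathcal D_\alpha$. Then $D(x)=\alpha$. Every minimizing halfspace at $x$ supports $\mathcal D_\alpha$, and therefore has normal $u$. Thus $T_\alpha$ is the support function of $\mathcal D_\alpha$, and every halfspace of mass $\alpha$ is essential.

By Step 1, $Q$ and $P$ agree on all halfspaces with $0<P(H)<\alpha_1$. By monotonicity they also agree when $P(H)=0$. So they agree on all halfspaces disjoint from $\mathcal D_{\alpha_1}$. In particular, $Q$ has finite moments of all orders.

We use Helgason's support theorem [H, Ch. I, §2]: if $g$ is continuous, $|x|^kg$ is bounded for every $k$, and $g$ integrates to zero over every hyperplane missing a compact convex set, then $g$ vanishes outside that set. Applying it to mollifications of $\nu$ gives $\operatorname{supp}\nu\subset\mathcal D_{\alpha_1}$.

**Step 3: essential halfspaces sweep past a point of least depth.** Suppose that $\nu\ne0$. Let $x_0$ minimize $D$ on $\operatorname{supp}\nu$, and put $\alpha=D(x_0)>0$. Then $\operatorname{supp}\nu\subset\mathcal D_\alpha$.

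We first check that $\mathcal D_\alpha$ has nonempty interior. It contains two distinct points, because $\nu$ has total mass zero. If their midpoint had depth $\alpha$, both points would satisfy $u\cdot x=T_\alpha(u)$ for the same $u$. Both would then equal $\nabla T_\alpha(u)$, which is impossible. So the midpoint has depth greater than $\alpha$ and is an interior point.

Put $g(u)=T_\alpha(u)-u\cdot x_0\ge0$, and let $Z\ne\emptyset$ be its zero set on the unit sphere. Choose an interior point $x_1$ of $\mathcal D_\alpha$ such that $e=x_0-x_1$ is not parallel to some fixed element of $Z$. Then
$$0<r_0:=\min_{u\in Z}u\cdot e<|e| .$$

For $0<r\le r_0$ put $w_r(u)=r|u|-u\cdot e$. If $r<r_0$, then $w_r<0$ on $Z$. Hence
$$\epsilon_r=\min\{g(u)/w_r(u):\ |u|=1,\ w_r(u)>0\}$$
is positive and is attained at some $u_r$. Thus $g\ge\epsilon_rw_r$ everywhere, with equality at $u_r$.

At a point of $Z$ where $u\cdot e=r_0$, the function $g$ vanishes to second order. At the same point, $w_{r_0}$ vanishes and has nonzero gradient on the sphere. It follows that $\epsilon_r\to0$ as $r\uparrow r_0$. Then $g(u_r)\to0$, so all limit points of $u_r$ lie in $Z$, where $w_{r_0}\le0$. Therefore
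$$w_r(u_r)\to0\qquad\text{as }r\uparrow r_0 .\tag{13}$$

For $\alpha'$ near $\alpha$, we have $\|T_{\alpha'}-T_\alpha\|_{C^2}\le C|\alpha'-\alpha|$ on the sphere. So there is $c>0$, independent of $r$ near $r_0$, with the following property. For $|\alpha'-\alpha|\le c\epsilon_r$, the 1-homogeneous function
$$u\mapsto u\cdot x_0+\epsilon_rw_r(u)+T_{\alpha'}(u)-T_\alpha(u)$$
has Hessian at least $\epsilon_rr/2$ on $u^\perp$ at every unit vector $u$.

This convex function lies below $T_{\alpha'}$ and touches it at $u_r$. Hence, for $u=u_r$, the function
$$v\mapsto T_{\alpha'}(v)-v\cdot\nabla T_{\alpha'}(u)$$
on the sphere has a unique, nondegenerate minimum, equal to $0$, at $v=u$. This property is open in $(u,\alpha')$. It implies that $\{u\cdot x\ge T_{\alpha'}(u)\}$ is essential at the point $\nabla T_{\alpha'}(u)$.

Since $\partial_\alpha T_\alpha<0$, there is $c'>0$, independent of $r$, such that
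$$T_{\alpha+c\epsilon_r}(u_r)\le u_r\cdot x_0+\epsilon_r\big(w_r(u_r)-c'\big).$$
By (13), we can fix $r$ so that the right side is less than $u_r\cdot x_0$.

Now use Step 1 and the inclusion $\operatorname{supp}\nu\subset\mathcal D_\alpha$. We obtain $s_*<u_r\cdot x_0$ such that
$$\nu\{u\cdot x\ge s\}=0\qquad\text{for all }s>s_*\text{ and all unit }u\text{ near }u_r .$$

**Step 4: a local support argument** (cf. Strichartz [S]). Use orthogonal coordinates $(y,h)$ with $h=u_r\cdot x$, and fix $s'\in(s_*,u_r\cdot x_0)$. For every smooth $\psi$ vanishing on $(-\infty,s']$ and all small $\kappa$,
$$\int\psi(h+\kappa\cdot y)\,d\nu=0 .$$
Differentiating in $\kappa$ gives $\int y^\beta\psi^{(|\beta|)}(h)\,d\nu=0$. Every such $\psi$ is an iterated derivative of another function of the same kind. So $\int y^\beta\psi(h)\,d\nu=0$ for all $\beta$ and $\psi$.

Since $\nu$ has compact support, the Weierstrass theorem gives $\nu=0$ on $\{h>s'\}$. This contradicts $x_0\in\operatorname{supp}\nu$. Hence $Q=P$.

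**Step 5: smooth convex bodies.** Let $P$ be as in the last sentence of the theorem, and let $T_0$ be the support function of the body. Hyperplanes meeting the interior are transversal to the boundary. So $F_P$ is smooth, with $\partial_sF_P<0$, on $\{0<F_P<1\}$.

By the Morse lemma with parameters, locally in $u$ there is a smooth positive function $j$ such that, for small $s\ge0$,
$$F_P\big(u,T_0(u)-s^2\big)=\int_{|v|^2\le h\le s^2}j(u,v,h)\,dv\,dh=s^{d+1}\int_{|v|^2\le h\le1}j(u,sv,s^2h)\,dv\,dh .$$
By the implicit function theorem, $T_\alpha(u)=T_0(u)-s(u,\alpha^{1/(d+1)})^2$, where $s$ is smooth and $s(u,0)=0$. Thus $T_\alpha\to T_0$ in $C^2$ on the sphere as $\alpha\to0$.

The Hessian of $T_0$ is positive definite on $u^\perp$, so the same holds for $T_\alpha$ when $\alpha$ is small. Then $T_\alpha$ is the support function of $\mathcal D_\alpha$, and distinct normals give distinct boundary points. The hypotheses of the first part therefore hold. ∎

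## References

[A] R. F. V. Anderson, The Weyl functional calculus, *J. Funct. Anal.* 4 (1969), 240–267.

[CN] J. A. Cuesta-Albertos and A. Nieto-Reyes, The Tukey and the random Tukey depths characterize discrete distributions, *J. Multivariate Anal.* 99 (2008), 2304–2311.

[GD] P. Guha Niyogi and S. S. Dhar, Inspecting discrepancy between multivariate distributions using half-space depth-based information criteria, arXiv:2612.02978.

[GK] A. González-Sanz and D. Konen, Spatial depth characterizes probability measures, arXiv preprint, July 2026.

[H] S. Helgason, *The Radon Transform*, 2nd ed., Birkhäuser, 1999.

[HR] A. Hassairi and O. Regaieg, On the Tukey depth of a continuous probability distribution, *Statist. Probab. Lett.* 78 (2008), 2308–2313.

[K1] G. A. Koshevoy, The Tukey depth characterizes the atomic measure, *J. Multivariate Anal.* 83 (2002), 360–364.

[K2] G. A. Koshevoy, Lift-zonoid and multivariate depths, in *Developments in Robust Statistics*, Physica, 2003.

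[KZ] L. Kong and Y. Zuo, Smooth depth contours characterize the underlying distribution, *J. Multivariate Anal.* 101 (2010), 2222–2226.

[LN] P. Laketa and S. Nagy, Partial reconstruction of measures from halfspace depth, arXiv:2208.03959.

[N1] S. Nagy, Halfspace depth does not characterize probability distributions, *Statist. Papers* 62 (2021), 1135–1139.

[N2] S. Nagy, The halfspace depth characterization problem, in *Nonparametric Statistics*, Springer, 2020.

[NSW] S. Nagy, C. Schütt and E. M. Werner, Halfspace depth and floating body, *Stat. Surv.* 13 (2019), 52–118.

[S] R. S. Strichartz, Radon inversion—variations on a theme, *Amer. Math. Monthly* 89 (1982).

[SR] A. Struyf and P. J. Rousseeuw, Halfspace depth and regression depth characterize the empirical distribution, *J. Multivariate Anal.* 69 (1999), 135–153.

[SW] R. Schwonnek and R. F. Werner, Properties of the Wigner distribution for $n$ arbitrary operators, arXiv:1802.08343.
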